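# Completing Preferences in Single-Crossing Electorates

Claude

*Autonomous unpublished manuscript*

## Abstract

Voters rarely rank all candidates, so it is often unclear whether their true preferences could be single-crossing. We determine the complexity of this question in three cases that have remained open since the work of Elkind, Faliszewski, Lackner, and Obraztsova (2015). If the order of the voters is given, the problem is NP-complete for partial orders, already with three voters. If the order is not given, it is NP-complete for weak orders with three indifference classes. In contrast, it is solvable in polynomial time for top orders and, more generally, for all weak orders whose ties occur only at the top and at the bottom.

## 1. Introduction

Most ballots reveal only part of a voter's preferences. A voter may list a few favorites, approve a set of candidates, or sort the candidates into good, acceptable, and bad ones. Each such ballot is a partial order that is compatible with many complete rankings.

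A profile of complete rankings is *single-crossing* if the voters can be lined up so that the preference between any two candidates changes at most once along the line (Mirrlees, 1971; Roberts, 1977). Such profiles have no majority cycles, and they make otherwise hard rules such as Chamberlin–Courant tractable (Skowron, Yu, Faliszewski, & Elkind, 2015). It is therefore useful to know whether incomplete ballots can be completed to a single-crossing profile.

Elkind et al. (2015) introduced this problem. They showed that it is easy for weak orders if the order of the voters is given, and NP-complete for weak orders if it is not. These results leave three natural cases undecided:

1. arbitrary partial orders with a given order of the voters;
2. weak orders with a bounded number $d$ of indifference classes;
3. top orders, in which each voter ranks only some favorites.

Constantinescu and Wattenhofer (2023) record the second case as open and solve it for $d=2$. To our knowledge, the other two cases and the case $d\ge3$ have not been resolved. This paper settles all three.

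Our method comes from the study of incomplete *single-peaked* preferences by Fitzsimmons and Lackner (2020). They replace the existence of a completion by the absence of a local pattern, and they express this absence in 2-SAT. Transitivity of the axis would need clauses of size three, but it holds automatically once the profile contains one complete *guiding vote*. In a hardness proof, they use a guiding vote to force a left-or-right choice for every candidate.

We apply both ideas to an axis of voters. The main obstacle is that a complete vote no longer guarantees transitivity. We show that, for a large class of ballots, every failure of transitivity can be repaired, and no guiding vote is needed at all.

### 1.1 Results

Let $n$ be the number of voters and $m$ the number of candidates. We prove the following hardness results.

- With a given order of the voters, the problem is NP-complete for three voters, one of whom submits a total order (Theorem 1). It is also NP-complete if every voter compares a single pair of candidates (Corollary 2).
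- Without a given order, the problem is NP-complete for weak orders with three indifference classes (Theorem 2). It is also NP-complete for top orders with one additional tied class (Theorem 3). A guiding vote helps in neither case.

On the positive side, we consider *middle orders*: weak orders in which only the first and the last indifference class may contain several candidates.

- For middle orders, the problem is equivalent to a 2-SAT instance of size $O(m^2n^2)$, and a completion can be found in polynomial time (Theorem 4). This covers top orders, approval ballots, and every mixture of the two.

### 1.2 Related Work

Complete single-crossing profiles can be recognized in polynomial time (Doignon & Falmagne, 1994; Bredereck, Chen, & Woeginger, 2013). We refer to the survey by Elkind, Lackner, and Peters (2025) for background. Besides the results above, Elkind et al. (2015) give algorithms for several special cases.

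The closest algorithmic work concerns approval ballots. Constantinescu and Wattenhofer (2023) use essentially the same formula as we do, and they restore transitivity by a partly computer-aided argument. They also point to an earlier proposed solution by Beresnev and Davydov from 1979. In graph-theoretic terms, the approval case is the recognition of cocomparability bigraphs, for which Hell, Huang, Lin, and McConnell (2019) show that the corresponding local conditions suffice. Theorem 4 contains these recognition results and does not rely on them.

Dropping the transitivity clauses is also central to the recognition of top-monotonic profiles (Magiera & Faliszewski, 2019). Our treatment of cyclic triples is modeled on the triangle lemma for transitive orientations (Gallai, 1967). Our repair step resembles the pivot step used for ranking tournaments (Ailon, Charikar, & Newman, 2008).

### 1.3 Outline of the Paper

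Sections 2 and 3 contain the definitions and the forbidden pattern. We prove the hardness results in Section 4 and present the algorithm in Section 5. Section 6 summarizes the results. The correctness proof of the repair step is given in Appendix A.

## 2. Preliminaries

Let $C$ be the set of candidates and $\{1,\dots,n\}$ the set of voters. The *vote* $V_i$ is a strict partial order $\succ_i$ on $C$, and a *profile* is a tuple $\mathcal P=(V_1,\dots,V_n)$. An *extension* of a vote is a total order containing it. We write $N_{ab}=\{i: a\succ_i b\}$.

Voter $i$ *ties* $a$ and $b$ if neither $a\succ_i b$ nor $b\succ_i a$. A vote is a *weak order* if being tied is an equivalence relation. Its classes are the *indifference classes*. We denote the first (best) class of $V_i$ by $T_i$ and the last one by $B_i$. These two sets are disjoint unless the voter ties all candidates.

We distinguish the following types of votes.

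- A *$d$-weak order* has at most $d$ indifference classes. Approval ballots are the 2-weak orders.
- A *top order* is a weak order in which all classes except the last are singletons.
- A *middle order* is a weak order in which all classes except the first and the last are singletons.
- A *local weak order* is a weak order on a subset of $C$ that leaves every other candidate incomparable to all candidates.

Thus, if a middle order $V_i$ ties two distinct candidates, then both lie in $T_i$ or both lie in $B_i$. The reverse of a middle order is a middle order, with $T_i$ and $B_i$ exchanged.

## 3. Single-Crossing Profiles

An *axis* is a total order $\lhd$ on the voters. The following pattern plays the role that valleys play for single-peaked preferences.

**Definition 1.** A profile contains a *zigzag* with respect to $\lhd$ if there are voters $i\lhd j\lhd k$ and candidates $a,b$ with $a\succ_i b$, $b\succ_j a$, and $a\succ_k b$.

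Equivalently, there is no zigzag if, for all $a,b$, the set $N_{ab}$ lies entirely before or entirely after $N_{ba}$.

**Definition 2.** A profile of total orders is *single-crossing* with respect to $\lhd$ if it contains no zigzag. A profile of partial orders is *possibly single-crossing* with respect to $\lhd$ if its votes have extensions that form a single-crossing profile with respect to $\lhd$.

The next lemma is due to Elkind et al. (2015). We include its short proof.

**Lemma 1.** *A profile of weak orders is possibly single-crossing with respect to $\lhd$ if and only if it contains no zigzag with respect to $\lhd$.*

*Proof.* A zigzag persists in all extensions. Conversely, suppose that there is none, and number the voters along the axis. Break the ties of $V_i$ lexicographically by $V_{i-1},\dots,V_1$, then by $V_{i+1},\dots,V_n$, and finally by one fixed total order.

Consider a pair $a,b$. If all voters tie it, then all extensions agree on it. Otherwise, a voter who ties it copies the nearest earlier voter who does not. If there is no such voter, she copies the first voter who does not tie it. In neither case does a new change of preference arise. ∎

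**Example 1.** Lemma 1 fails for partial orders. Take the six votes $\{a\succ b\},\{b\succ c\},\{c\succ a\},\{a\succ b\},\{b\succ c\},\{c\succ a\}$, in this order. There is no zigzag, but the third voter would have to accept all three comparisons.

For a type $\mathcal T$ of votes, we study the following problem.

> **$\mathcal T$ Single-Crossing Consistency**
>
> **Instance:** A set $C$ of candidates and a profile $\mathcal P$ of votes of type $\mathcal T$.
>
> **Question:** Is $\mathcal P$ possibly single-crossing with respect to some axis?

In the *fixed-axis* version, the axis is part of the input. Both versions are in NP, since the axis and the extensions form a certificate.

## 4. Hardness Results

Single-peakedness of partial orders is easy to test for a given axis (Fitzsimmons & Lackner, 2020). Our first theorem shows that the single-crossing domain behaves differently. The number of voters in it is optimal, because every profile with two voters is possibly single-crossing.

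**Theorem 1.** *The fixed-axis version of Partial Order Single-Crossing Consistency is NP-complete, even for three voters of whom the middle one submits a total order.*

*Proof.* We reduce from 3-SAT, where every clause contains three distinct variables (Garey & Johnson, 1979). Number the variables and the clauses. An *occurrence* is a pair $o=(x,K)$ such that variable $x$ appears in clause $K$. Two occurrences are *opposite* if they have the same variable and different signs.

For each occurrence $o$ we introduce candidates $a_o$ and $b_o$. The axis is $1\lhd2\lhd3$, and the votes are as follows.

- $V_1$ consists of the comparisons $b_o\succ a_{o'}$ for all ordered pairs $(o,o')$ of opposite occurrences.
- $V_2$ is a total order. It sorts the occurrences lexicographically by $(x,K)$ and ranks $a_o$ directly above $b_o$.
- $V_3$ contains, for each clause with occurrences $o_1,o_2,o_3$, the comparisons $b_{o_1}\succ a_{o_2}$, $b_{o_2}\succ a_{o_3}$, and $b_{o_3}\succ a_{o_1}$.

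All comparisons in $V_1$ and $V_3$ lead from a $b$-candidate to an $a$-candidate, so both votes are partial orders. Extensions $V_1',V_3'$ yield a single-crossing profile exactly if $V_2$ contains every comparison on which they agree.

"⇒" Suppose that such extensions exist. Call $o$ *active* if $V_1'$ ranks $a_o$ above $b_o$. Opposite occurrences $o,o'$ cannot both be active, as $V_1'$ would contain the cycle $a_o\succ b_o\succ a_{o'}\succ b_{o'}\succ a_o$.

Similarly, $V_3'$ cannot rank $a_o$ above $b_o$ for all three occurrences of a clause. Hence every clause has an occurrence $o$ with $b_o\succ a_o$ in $V_3'$. Since $V_2$ disagrees with this comparison, $o$ is active. Making all active literals true therefore satisfies the formula.

"⇐" Fix a satisfying assignment. The extension $V_1'$ ranks the candidates in blocks, one per variable, in increasing order of the variables. A block has the form
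$$\{b_o:o\text{ false}\}\succ\{a_o:o\text{ true}\}\succ\{b_o:o\text{ true}\}\succ\{a_o:o\text{ false}\},$$
where each of the four sets is ordered arbitrarily.

The extension $V_3'$ has one block per clause, in increasing order of the clauses. After rotating the indices so that $o_1$ is true, a block has the form
$$b_{o_1}\succ a_{o_2}\succ b_{o_2}\succ a_{o_3}\succ b_{o_3}\succ a_{o_1}.$$

These orders extend $V_1$ and $V_3$, and for each $o$ at least one of them ranks $a_o$ above $b_o$. Now let $c$ and $c'$ belong to distinct occurrences $(x,K)$ and $(x',K')$. If both extensions rank $c$ above $c'$, then $x\le x'$ and $K\le K'$. Thus $V_2$ also ranks $c$ above $c'$. ∎

**Corollary 1.** *Partial Order Single-Crossing Consistency is NP-complete for three voters, also if the axis is not given.*

*Proof.* Add candidates $u,u',w,w'$. In every vote, rank $u,u'$ above $w,w'$, and rank these above all old candidates. Let only voter 1 prefer $u$ to $u'$, and let only voter 3 prefer $w$ to $w'$; the other voters have the opposite preferences. This forces voter 2 into the middle and has no other effect. ∎

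**Corollary 2.** *The fixed-axis version is NP-complete even if every vote consists of a single comparison. In particular, it is NP-complete for local weak orders.*

*Proof.* Replace each of the three votes in Theorem 1 by a block of voters. The block lists the comparisons of the vote, one per voter, and then repeats this list.

Given a solution of the original instance, assign each extension to its whole block. Conversely, take a solution of the new instance. In each block, the last voter of the first list lies weakly between the two copies of every comparison. Her extension therefore contains all of them, and these three extensions solve the original instance. ∎

We now turn to weak orders. Both of our reductions use the following construction.

**Construction 1.** A *sign table* has one row per voter, a sequence of columns, and entries in $\{+,-,0\}$. For each column $t$ we introduce candidates $a_t$ and $b_t$. A weak order *represents* a row if two conditions hold:

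1. It prefers $a_t$ to $b_t$, prefers $b_t$ to $a_t$, or ties them, according to whether the entry in column $t$ is $+$, $-$, or $0$.
2. It never prefers a candidate of a later column to a candidate of an earlier column.

An axis *separates* a column if all its $-$ voters precede all its $+$ voters, or vice versa.

By the second condition, a zigzag can only involve two candidates of the same column. By Lemma 1, a profile that represents the table is thus possibly single-crossing if and only if some axis separates all columns. The row with $+$ in every column is represented by a total order. We call its voter $g$; she provides our guiding vote.

**Theorem 2.** *3-Weak Order Single-Crossing Consistency is NP-complete. The problem remains NP-complete if the profile additionally contains one total order.*

*Proof.* It is NP-complete to decide whether the vertices of a loopless digraph can be partitioned into two sets that induce acyclic subgraphs (Bokal, Fijavž, Juvan, Kayll, & Mohar, 2004). Given a digraph, we create one column per vertex and one voter per arc. The voter for $(u,v)$ has $-$ in column $u$, $+$ in column $v$, and $0$ elsewhere. For the second statement, we also add $g$.

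The row of an arc is represented by a 3-weak order. To obtain it, list the candidates column by column, ordering the two nonzero columns as prescribed. Then cut the list between the two candidates of each nonzero column.

"⇒" Suppose that an axis separates all columns. Put $v$ into $L$ if the $-$ voters of its column precede the $+$ voters, and into $R$ otherwise. Along a directed cycle in $L$, the voter of each arc would precede the voter of the previous arc, which is impossible. Along a directed cycle in $R$, she would follow that voter, which is impossible as well.

"⇐" Let $L,R$ be a partition into acyclic sets, and let $G_v$ be the set of voters whose arcs leave $v$. We build the axis from three parts:

1. the sets $G_v$ with $v\in L$, ordered so that $G_v$ precedes $G_u$ for every arc $(u,v)$ inside $L$;
2. the voter $g$, if present;
3. the sets $G_v$ with $v\in R$, ordered so that $G_u$ precedes $G_v$ for every arc $(u,v)$ inside $R$.

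The $-$ voters of column $v$ are exactly $G_v$. Each of its $+$ voters is $g$ or lies in a set $G_u$ for an arc $(u,v)$. All of them follow $G_v$ if $v\in L$, and all of them precede $G_v$ if $v\in R$. ∎

The next proof adapts the Set Splitting reduction of Fitzsimmons and Lackner (2020, Theorem 2).

**Theorem 3.** *Weak Order Single-Crossing Consistency is NP-complete, even if the profile contains a total order and every vote has at most one non-singleton class besides its last one.*

*Proof.* In Set Splitting, we are given three-element subsets of $\{1,\dots,s\}$ and ask for a partition into two parts such that none of the subsets lies within one part. This problem is NP-complete (Garey & Johnson, 1979).

Our table has the *element columns* $1,\dots,s$, followed by two adjacent columns $e_Z,f_Z$ for each given subset $Z$. A *$u$-voter* has $+$ in columns $1,\dots,u-1$ and $-$ in column $u$. Besides $g$, we create four voters for each $Z=\{u,v,w\}$ with $u<v<w$:

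- a $u$-voter $i_Z$ with $-$ in column $f_Z$;
- a $v$-voter $j_Z$ with $+$ in column $f_Z$;
- a $w$-voter $k_Z$ with $-$ in column $e_Z$;
- a voter $\ell_Z$ with $+$ in column $e_Z$ and $-$ in column $f_Z$.

All other entries are $0$. We represent a row by turning each maximal run of zero columns into one indifference class. The resulting votes have the required form.

"⇒" Suppose that an axis separates all columns. By column $u$, all $u$-voters lie on the same side of $g$, and we assign $u$ to that side. Assume that all elements of $Z=\{u,v,w\}$ lie on one side, by symmetry the left one. Column $v$ gives $j_Z\lhd k_Z$. Since $k_Z\lhd g$, column $e_Z$ gives $k_Z\lhd\ell_Z$. Since $i_Z\lhd g$, column $f_Z$ gives $\ell_Z\lhd j_Z$. This is a cycle, so every subset is split.

"⇐" Let a partition into left and right elements split all subsets. Place the $u$-voters of left elements $u$ in increasing order of $u$, then $g$, and then those of right elements in decreasing order. This separates all element columns.

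It remains to insert each $\ell_Z$, which affects only the columns $e_Z$ and $f_Z$. By symmetry, let $u$ be left. Then $i_Z$ precedes both $j_Z$ and $g$. If $w$ is right, insert $\ell_Z$ directly after $i_Z$. Otherwise $v$ is right, and we insert $\ell_Z$ directly before $g$. In both cases, $e_Z$ and $f_Z$ are separated. ∎

The votes in Theorems 2 and 3 differ from middle orders by at most one tied class. We now show that middle orders themselves are tractable.

## 5. Algorithms

### 5.1 A 2-SAT-Based Algorithm

Voters $i$ and $j$ *conflict on* $\{a,b\}$ if one of them lies in $N_{ab}$ and the other in $N_{ba}$. An *orientation* joins every two conflicting voters by exactly one of the arcs $i\to j$ and $j\to i$. It is *consistent* if, for all $a,b$, the arcs between $N_{ab}$ and $N_{ba}$ all point in the same direction.

An axis without zigzags induces an acyclic consistent orientation. Conversely, every topological order of such an orientation is an axis without zigzags. By Lemma 1, a profile of weak orders is thus possibly single-crossing if and only if it has an acyclic consistent orientation.

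Consistency alone can be expressed in 2-SAT. We use a variable $X_{ij}$ for each ordered pair of conflicting voters, meaning $i\to j$, and a variable $Y_{ab}$ for each ordered pair of candidates. The formula $\Phi$ consists of the constraints
$$X_{ij}\leftrightarrow\neg X_{ji}\qquad\text{and}\qquad X_{ij}\leftrightarrow Y_{ab}\qquad\text{for all }a,b\in C,\ i\in N_{ab},\ j\in N_{ba}.$$
Its solutions describe exactly the consistent orientations. It has $O(m^2n^2)$ clauses of size two and can be solved in linear time (Aspvall, Plass, & Tarjan, 1979).

**Theorem 4.** *A profile of middle orders is possibly single-crossing if and only if $\Phi$ is satisfiable. Hence Middle Order Single-Crossing Consistency can be solved in $O(m^2n^2)$ time. An axis and suitable extensions can be computed in polynomial time.*

**Corollary 3.** *Top Order Single-Crossing Consistency can be solved in $O(m^2n^2)$ time.*

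**Corollary 4.** *The problem for $d$-weak orders is solvable in polynomial time for $d\le2$ and NP-complete for every $d\ge3$.*

To prove Theorem 4, we have to turn a consistent orientation into an acyclic one. The following example shows that this step cannot be skipped.

**Example 2.** Consider three top orders on $\{a,b,c\}$ that rank only $a$, only $b$, and only $c$, respectively. Any two voters conflict on exactly one pair, which the third voter ties. All eight orientations are consistent, and two of them are cyclic.

### 5.2 Short Cycles

We begin with the counterpart of the transitivity argument of Fitzsimmons and Lackner. It shows that a shortest cycle can only pass through voters who tie the relevant pairs.

**Lemma 2.** *Consider a shortest directed cycle in a consistent orientation. Non-consecutive voters on the cycle do not conflict. If two consecutive voters conflict on a pair, then every other voter on the cycle ties this pair.*

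*Proof.* A chord, in either direction, would create a shorter cycle. So the arcs of the cycle are the only arcs among its voters. Let $i\to j$ be one of them, with $a\succ_i b$ and $b\succ_j a$, and let $\ell$ be another voter on the cycle. By consistency, $a\succ_\ell b$ would give $\ell\to j$, and $b\succ_\ell a$ would give $i\to\ell$. Neither is an arc of the cycle. ∎

From now on, all votes are middle orders. Reversing all votes preserves conflicts and consistent orientations, and it exchanges $T_i$ with $B_i$. Every statement below therefore has a *dual*.

**Lemma 3.** *A shortest directed cycle in a consistent orientation has length three.*

*Proof.* Let $v_1\to\dots\to v_r\to v_1$ be a shortest cycle, with indices modulo $r$, and assume that $r\ge4$. For each $t$, fix a pair $p_t$ on which $v_t$ and $v_{t+1}$ conflict. We call $p_{t-1}$ and $p_t$ the *own pairs* of $v_t$.

Let $v$ and $w$ be distinct and non-consecutive. By Lemma 2, each of them ties the own pairs of the other. Suppose that an own pair $q$ of $w$ lies in $B_v$, and let $y$ be the member of $q$ that $w$ prefers. Let $p$ be any own pair of $v$, and let $x$ be the member of $p$ that $v$ prefers.

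Then $x\succ_v y$. As $v$ and $w$ do not conflict, $w$ does not prefer $y$ to $x$. Since $y\notin B_w$, we get $x\notin B_w$, and so $p\subseteq T_w$. Dually, if an own pair of $v$ lies in $T_w$, then both own pairs of $w$ lie in $B_v$.

Write $v>w$ if the own pairs of $w$ lie in $B_v$ and the own pairs of $v$ lie in $T_w$. We have shown that exactly one of $v>w$ and $w>v$ holds. Moreover, consecutive voters $w,w'$ share an own pair. So if both are non-consecutive to $v$, then $v>w$ if and only if $v>w'$.

Suppose that $r\ge5$. The statements $v_t>v_{t+2}$, $v_t>v_{t+3}$, and $v_{t+1}>v_{t+3}$ are then equivalent for every $t$. Hence $v_1>v_3$ is equivalent to $v_{r-1}>v_1$. On the other hand, moving from $v_3$ to $v_{r-1}$ shows that it is equivalent to $v_1>v_{r-1}$. This is a contradiction.

Suppose that $r=4$. After rotating the indices, we have $v_1>v_3$ and $v_2>v_4$. Then $p_2\subseteq B_{v_1}$ and $p_4\subseteq B_{v_2}\cap T_{v_3}$. Let $x$ be the member of $p_4$ that $v_1$ prefers, and let $y$ be the member of $p_2$ that $v_2$ prefers. Then $v_1$ prefers $x$ to $y$, whereas $v_2$ prefers $y$ to $x$. Also, $x\in T_{v_3}$ and $y\notin T_{v_3}$, so $v_3$ does not tie them. This contradicts Lemma 2. ∎

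A *triangle* is a set of three voters that form a directed cycle.

**Definition 3.** A triangle $\{i,j,k\}$ is *low* if there are candidates $x,y,z$, called the *witnesses* of $i,j,k$, such that
$$x\in(B_j\cap B_k)\setminus B_i,\qquad y\in(B_i\cap B_k)\setminus B_j,\qquad z\in(B_i\cap B_j)\setminus B_k.$$
It is *high* if the same holds with $T$ in place of $B$.

A triangle may be both low and high.

**Lemma 4.** *Let $\{i,j,k\}$ be a triangle in a consistent orientation.*

*(a) If $a\succ_i b$, $b\succ_j a$, $a,b\in B_k$, and $z\in B_i\setminus B_k$, then the triangle is low with witnesses $a,b,z$.*

*(b) The triangle is low or high.*

*(c) Let it be low with witnesses $x,y,z$. Every voter $\ell$ either ties all three witnesses or* raises *one of them, which means that exactly the other two lie in $B_\ell$. If $\ell$ raises $x$, then $\{\ell,j,k\}$ is a low triangle with the same witnesses.*

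*(d) In the situation of (c), if $x\succ_{i'}y$ and $y\succ_{j'}x$, then $\{i',j',k\}$ is a low triangle with the same witnesses.*

*Proof.* (a) We have $a\succ_i z$ and $z\succ_k a$, so $j$ ties $a$ and $z$ by Lemma 2. Since $b\succ_j a$, this tie is not in $T_j$, and thus $a,z\in B_j$. Now $b\succ_j z$ and $z\succ_k b$, so $i$ ties $b$ and $z$. Hence $b\in B_i$.

(b) For each of the three arcs, choose a pair on which its ends conflict. The third voter ties this pair in her first or her last class. By duality and symmetry, we may assume that the pair of $i,j$ lies in $B_k$ and the pair of $j,k$ lies in $B_i$. The latter pair contains a candidate outside $B_k$, so (a) applies.

(c) Suppose that $\ell$ ranks one witness, say $y$, strictly below the other two. Then $\ell$ sides with $i$ against $j$ on $\{x,y\}$, and with $k$ against $j$ on $\{y,z\}$. One of $i,k$ has an arc to $j$, and the other has an arc from $j$. Consistency thus gives both $\ell\to j$ and $j\to\ell$, which is impossible.

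So the two lowest witnesses in $V_\ell$ are tied. If the third one is ranked above them, then this tie lies in $B_\ell$. If $\ell$ raises $x$, then she sides with $i$ on $\{x,y\}$ and on $\{x,z\}$. Her arcs to $j$ and $k$ are therefore directed like those of $i$.

(d) By (c), $i'$ raises $x$ and $j'$ raises $y$. Apply the last statement of (c) twice. ∎

### 5.3 The Pivot Algorithm

Two arcs are *linked* if both run between $N_{ab}$ and $N_{ba}$ for some $a,b$. Reversing a set of arcs that is closed under links preserves consistency. We choose such a set around a suitable voter.

**Definition 4.** Let $O$ be a consistent orientation with a low triangle. Among the voters in low triangles, choose a voter $k$ for whom $|T_k|$ is smallest. Let $F$ be the smallest set of arcs that is closed under links and contains the arc between $i$ and $j$ for every low triangle $\{i,j,k\}$. A *pivot step* reverses all arcs in $F$.

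**Lemma 5.** *Let $O'$ result from $O$ by a pivot step at $k$.*

*(a) Every low triangle of $O'$ is a low triangle of $O$ and does not contain $k$.*

*(b) If $O$ has no high triangle, then neither does $O'$.*

We prove Lemma 5 in Appendix A. The complete algorithm is as follows.

> **Algorithm 1 (The Pivot Algorithm)**
>
> 1. Solve $\Phi$. If it is unsatisfiable, return `not_single_crossing`. Otherwise, let $O$ be the resulting orientation.
> 2. While $O$ has a low triangle, perform a pivot step.
> 3. Repeat Step 2 for the reversed votes, starting from the current orientation $O$.
> 4. Return a topological order of $O$.

*Proof of Theorem 4.* If the profile is possibly single-crossing, then it has a consistent orientation, and so $\Phi$ is satisfiable.

Conversely, let $\Phi$ be satisfiable. By Lemma 5(a), the set of voters in low triangles shrinks with every pivot step. So Step 2 ends after at most $n$ steps and leaves no low triangle. In the same way, Step 3 removes all high triangles in at most $n$ steps. By the dual of Lemma 5(b), it creates no low ones.

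The final orientation is consistent. It has no triangle by Lemma 4(b), and so it is acyclic by Lemma 3. Its topological orders contain no zigzag, and Lemma 1 provides the extensions. Each pivot step takes $O(mn^3+m^2n^2)$ time: we inspect all triples of voters and compute $F$ by a graph search. The decision problem only requires Step 1. ∎

## 6. Discussion and Future Work

Table 1 summarizes the complexity of the problem.

| $\mathcal T$ | axis given | axis not given |
|---|---|---|
| Partial Order | NP-c for $n=3$ (Thm 1) | NP-c†, also for $n=3$ (Cor 1) |
| Local Weak Order | NP-c (Cor 2) | NP-c† |
| Weak Order | P† | NP-c† |
| $d$-Weak Order, $d\ge3$ | P† | NP-c (Thm 2) |
| Middle Order | P† | $O(m^2n^2)$ (Thm 4) |
| Top Order | P† | $O(m^2n^2)$ (Cor 3) |
| Approval ballots | P† | P‡, also by Thm 4 |

*Table 1: Complexity of $\mathcal T$ Single-Crossing Consistency. Entries marked † follow from Elkind et al. (2015). The entry marked ‡ is due to Constantinescu and Wattenhofer (2023); see also Hell et al. (2019).*

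The guiding vote has different roles in the two domains. On an axis of candidates, it constrains every triple and thereby yields transitivity. On an axis of voters, it constrains only the triples that contain its voter, and all our hardness results hold in its presence. What makes the 2-SAT approach succeed here is the position of the ties.

One ballot format lies between Theorems 3 and 4. In a *doubly truncated* vote (Baumeister, Faliszewski, Lang, & Rothe, 2012), the voter ranks her best and her worst candidates, so there is a single tied class in the interior. We do not know the complexity of this case. It would also be interesting to recognize possibly single-crossing top orders in time close to the input size.

## Appendix A. Proof Details

We prove Lemma 5. The main difficulty is that a link may lead from a low triangle to a high one. The first lemma restricts how the two kinds can meet.

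**Lemma 6.** *Let $x,y,z$ be the witnesses of a low triangle in some consistent orientation. Let $\{i,j,k\}$ be a high triangle in a possibly different consistent orientation. If $j$ and $k$ conflict on $\{y,z\}$, then $y,z\in B_i$.*

*Proof.* By Lemma 4(c), one of $j,k$ raises $y$ and the other raises $z$. So $x$ lies in neither $T_j$ nor $T_k$. By Lemma 2, $i$ ties $y$ and $z$. Assume that they are not in $B_i$. By Lemma 4(c), $i$ then ties all three witnesses, and so $x\in T_i$.

Let $w\in(T_j\cap T_k)\setminus T_i$ be the witness of $i$ in the high triangle. Then $x\succ_i w$, whereas both $j$ and $k$ prefer $w$ to $x$. This contradicts Lemma 2. ∎

Fix $O$, $k$, and $F$ as in Definition 4. We call an arc of $O$ *good* if its ends can be named $i,j$ so that one of the following holds in $O$.

- (G1) The set $\{i,j,k\}$ is a low triangle.
- (G2) The set $\{i,j,k\}$ is a high triangle, and there is a voter $h$ such that $\{i,h,k\}$ is a high triangle and $h,k$ lie in a common low triangle.

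**Lemma 7.** *Let the ends $i,j$ of a good arc satisfy $a\succ_i b$ and $b\succ_j a$. Then one of the following holds in $O$.*

- *(L) We have $a,b\in B_k$, and $\{i,j,k\}$ is a low triangle in which $a,b$ are witnesses of $i,j$.*
- *(H) We have $a,b\in T_k$, and $\{i,j,k\}$ is a high triangle.*

*Moreover, every arc between $N_{ab}$ and $N_{ba}$ is good.*

*Proof.* The statement is symmetric in the two ends, so we may name them as in (G1) or (G2). By Lemma 2, $k$ ties $a$ and $b$. Let $i'\in N_{ab}$ and $j'\in N_{ba}$.

*Case 1: $a,b\in B_k$.* We first find a candidate $z\in B_i\setminus B_k$. Under (G1), the witness of $k$ is such a candidate. Under (G2), let $y,z$ be the witnesses of $h,k$ in their low triangle. Lemma 6, applied to the high triangle $\{i,h,k\}$, gives $z\in B_i$.

Now Lemma 4(a) yields (L). By Lemma 4(d), the arc between $i'$ and $j'$ satisfies (G1).

*Case 2: $a,b\in T_k$.* We first show that (G1) implies (G2) in this case. Under (G1), the choice of $k$ gives $|T_i|\ge|T_k|$. As $b\in T_k\setminus T_i$, the set $T_i\setminus T_k$ is nonempty. By the dual of Lemma 4(a), $\{i,j,k\}$ is high, and so (G2) holds with $h=j$.

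Hence we may assume (G2), and (H) follows. Let $f$ and $e$ be the witnesses of $h$ and $k$ in the high triangle $\{i,h,k\}$. Then $e\in T_i\setminus T_k$. By the dual of Lemma 4(a), the triangle $\{i,j,k\}$ is high with witnesses $b,a,e$. By the dual of Lemma 4(d), so is $\{i',j',k\}$. In particular, $e\succ_{i'}b$.

It remains to show that $\{i',h,k\}$ is a high triangle. We have $e\succ_i b$ and $b\succ_k e$, so $h$ ties $b$ and $e$ by Lemma 2. Thus $b\in T_h$, and $b,f,e$ are witnesses for the high triangle $\{i,h,k\}$. Since $e\succ_{i'}b$, the dual of Lemma 4(c) allows us to replace $i$ by $i'$ in this triangle. Hence the arc between $i'$ and $j'$ satisfies (G2). ∎

The arcs that generate $F$ satisfy (G1). By Lemma 7, all arcs in $F$ are therefore good. In particular, each of them forms a triangle with $k$ in $O$, and no arc incident to $k$ lies in $F$.

*Proof of Lemma 5.* (a) First, assume that $\{i,j,k\}$ is a low triangle of $O'$. The arcs at $k$ are unchanged. If the arc between $i$ and $j$ is in $F$, then $\{i,j,k\}$ is a triangle both before and after exactly one of its arcs is reversed, which is impossible. If that arc is not in $F$, then $\{i,j,k\}$ is a low triangle of $O$, which contradicts the definition of $F$. So no low triangle of $O'$ contains $k$.

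Now let $\Delta=\{i,j,\ell\}$ be a low triangle of $O'$ with witnesses $x,y,w$. We have to show that none of its arcs was reversed. Assume that the arc between $i$ and $j$ is in $F$.

Voter $k$ raises none of $x,y,w$, because Lemma 4(c) would otherwise put her in a low triangle of $O'$. So she ties all three. Apply Lemma 7 to the pair $\{x,y\}$. In case (H), Lemma 6 gives $x,y\in B_k$, which contradicts $x,y\in T_k$. So (L) holds. Thus $x,y,w\in B_k$, and $\{i,j,k\}$ is a low triangle of $O$ with witnesses $x,y,z$ for some $z$. We distinguish two cases.

- *$z\notin B_\ell$.* Then $\ell$ raises $z$ among $x,y,z$, and so $\Delta$ is a triangle of $O$ by Lemma 4(c). The arcs joining $\ell$ to $i$ and $j$ are linked to the arcs joining $k$ to $i$ and $j$, through the pairs $\{z,x\}$ and $\{z,y\}$. Hence they are not in $F$. Exactly one arc of $\Delta$ is therefore reversed, and $\Delta$ is not a triangle of $O'$. This is a contradiction.

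- *$z\in B_\ell$.* Each of $x,y,w,z$ then lies in the last class of all but one of the voters $i,j,\ell,k$, the exceptions being $i,j,\ell,k$ in this order. So these four voters conflict pairwise, and every triangle among them is low. As $\{i,j,k\}$ is a triangle of $O$, voter $k$ has both an in-neighbor and an out-neighbor in $\Delta$, and this remains true in $O'$. Some arc of the cycle $\Delta$ thus leads from an out-neighbor of $k$ to an in-neighbor of $k$. This gives a low triangle of $O'$ that contains $k$, again a contradiction.

(b) Suppose that $O$ has no high triangle, so that case (H) of Lemma 7 never occurs. Assume that $\{i,j,\ell\}$ is a high triangle of $O'$. One of its arcs, say the one between $i$ and $j$, must be in $F$.

Let $x,y$ be the witnesses of $i,j$ in this high triangle. The voters $i$ and $j$ conflict on $\{x,y\}$. By (L), we have $x,y\in B_k$, and $\{i,j,k\}$ is a low triangle of $O$. The dual of Lemma 6 now gives $x,y\in T_k$, a contradiction. ∎
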